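\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\SSS}{\mathsf{S}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\Irr}{\operatorname{Irr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Commuting pairs and wreath products]{Commuting pairs and the
conjugacy classes\\ of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite group with $k\geq 2$ conjugacy classes and let
$H$ be a semiprimitive permutation group of degree $n$. A theorem of
Hung, Mar\'oti and Mart\'{\i}nez Madrid says that $X\wr H$ has at
most $k^n$ conjugacy classes once $n$ or $k$ is large enough. We give
a short proof, free of the classification of finite simple groups. It
rests on the inequality
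$k(X\wr H)/k^n\leq |H|^{-1/5}+k(H)k^{-n/60}$, which we establish for
all transitive groups $H$ by an elementary count.
\end{abstract}

\maketitle

\section{Introduction}

Write $k(G)$ for the number of conjugacy classes of a finite group
$G$. By the $k(GV)$ theorem \cite{S}, a finite faithful $G$-module
$V$ of order coprime to $|G|$ satisfies $k(GV)\leq |V|$. The
non-coprime $k(GV)$ problem of Guralnick and Tiep \cite{GT} asks how
much of this survives without the coprimality assumption.

Wreath products $G=X\wr H$, with $H\leq\SSS_n$, are a natural test
case. If $X$ is elementary abelian and $V=X^n$, then the bound in
question reads $k(G)\leq k(X)^n$. For arbitrary $X\neq 1$ and
transitive $H$, Garzoni and Gill \cite[Question 2]{GG} raised the
question of whether $k(G)=O(k(X)^n)$, and they settled the case of
regular $H$. Hung, Mar\'oti and Mart\'{\i}nez Madrid \cite{HMM}
observed that $X=C_2$, $H=C_2\wr C_{n/2}$ is a counterexample. Their
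main result is a positive answer when $H$ is \emph{semiprimitive},
which means that $H$ is transitive and all its intransitive normal
subgroups are semiregular.

\begin{thm}[{\cite[Theorem 1.1]{HMM}}]
\label{thm:main}
There are absolute constants $n_0$ and $k_0$ with the following
property. Let $X$ be a nontrivial finite group, let $k=k(X)$, and let
$H$ be a semiprimitive permutation group of degree $n$. If
$n\geq n_0$ or $k\geq k_0$, then $k(X\wr H)\leq k^n$.
\end{thm}

The argument in \cite{HMM} first handles groups of order at most
$2^{\sqrt n/4}$, and invokes a deep theorem of Sun and Wilmes
\cite{SW} to list the larger primitive groups. Separate estimates are
then made for symmetric and alternating groups, for their actions on
subsets, for product actions, and for imprimitive groups. We replace
this analysis by one inequality, valid for every transitive group.

\begin{thm}
\label{thm:bound}
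Let $X$ be a finite group, let $k=k(X)$, and let $H$ be a transitive
permutation group of degree $n$. Then
\[
\frac{k(X\wr H)}{k^n}\leq\frac{1}{|H|^{1/5}}+\frac{k(H)}{k^{n/60}}.
\]
\end{thm}

To deduce Theorem~\ref{thm:main} one only has to know that
$k(H)=e^{o(n)}$ for semiprimitive $H$. This takes a few lines, with
Babai's classical bound on the orders of primitive groups
\cite{B1,B2} in place of the theorem of Sun and Wilmes. As in
\cite{HMM}, the classification of finite simple groups plays no part.
Theorem~\ref{thm:bound} also shows that, for large $k$, transitivity
alone suffices in Theorem~\ref{thm:main} (see
Remark~\ref{rem:transitive}). We have not optimized the constants,
and we do not pursue the asymptotic formulas for $k(G)$ that
\cite{HMM} obtains for groups $H$ of small order.

The key step is Lemma~\ref{lem:support}, which bounds the number of
elements of small support in a transitive group $H$ by a small power
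of $|H|$. It is modelled on the bound of Rao and Sprumont \cite{RS}
for the number of words of small weight in a transitive linear code.
Their linearly independent coordinates become a stabilizer chain, and
their entropy argument becomes the inequality of arithmetic and
geometric means. From \cite{HMM} we keep the use of Clifford theory
and the passage to a primitive quotient with semiregular kernel.

Theorem~\ref{thm:bound} is proved in Section~\ref{sec:bound} and
Theorem~\ref{thm:main} in Section~\ref{sec:semi}. The appendix
contains a short proof of Babai's bound, and may be skipped by a
reader who is content to quote that result.

\section{An upper bound for $k(G)$}
\label{sec:bound}

In this section $H$ is a transitive permutation group on
$\{1,\ldots,n\}$, $G=X\wr H$ and $k=k(X)$. Recall that a finite group
$L$ has exactly $|L|\,k(L)$ ordered pairs of commuting elements.

For $x,y\in H$, let $\sigma(x,y)$ be the number of orbits of
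$\langle x,y\rangle$ on $\{1,\ldots,n\}$. We begin by writing the
standard count of the characters of $G$ (compare
\cite[Lemma 2.1]{HMM}) in the form familiar from orbifold Euler
numbers \cite{HH}.

\begin{lem}
\label{lem:pairs}
We have
\[
k(G)=\frac{1}{|H|}\sum_{\substack{x,y\in H\\ xy=yx}}k^{\sigma(x,y)}.
\]
\end{lem}

\begin{proof}
Let $\chi=(\chi_1,\ldots,\chi_n)\in\Irr(X)^n=\Irr(X^n)$ have
stabilizer $H_\chi$ in $H$. It is afforded by a module
$V_1\otimes\cdots\otimes V_n$ with $V_i=V_j$ whenever
$\chi_i=\chi_j$. Letting $H_\chi$ permute the tensor factors extends
$\chi$ to its inertia group $X\wr H_\chi$. By the theorems of
Clifford and Gallagher \cite[Theorem 6.11 and Corollary 6.17]{I},
exactly $k(H_\chi)$ irreducible characters of $G$ therefore lie over
the $H$-orbit of $\chi$. This orbit has size $|H:H_\chi|$, so
\[
|H|\,k(G)=\sum_{\chi\in\Irr(X)^n}|H_\chi|\,k(H_\chi).
\]
The right-hand side counts the triples $(\chi,x,y)$ in which $x$ and
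$y$ commute and fix $\chi$. A given pair $x,y$ fixes
$k^{\sigma(x,y)}$ tuples $\chi$.
\end{proof}

\begin{lem}
\label{lem:support}
Let $S$ be the set of elements of $H$ that move at most $n/30$
points. Then $|S|\leq |H|^{2/5}$.
\end{lem}

\begin{proof}
Let $d_i$ be the size of the orbit of $i$ under the pointwise
stabilizer of $\{1,\ldots,i-1\}$, so that $|H|=d_1\cdots d_n$. Give
$h\in H$ the weight
\[
w(h)=\prod_{i:\ i^h\neq i}d_i^{-2}.
\]
Specify $h$ by choosing the images $1^h,2^h,\ldots,n^h$ in turn.
Whatever the earlier choices, there are $d_i$ possibilities for
$i^h$, and at most one of them is $i$. Hence
\[
\sum_{h\in H}w(h)\leq\prod_{i=1}^n\Big(1+\frac{d_i-1}{d_i^2}\Big)
\leq\prod_{i=1}^n d_i^{1/3}=|H|^{1/3},
\]
because $1+(d-1)/d^2$ equals $1$ for $d=1$ and is at most
$5/4<2^{1/3}$ for $d\geq 2$.

Since $S$ is closed under conjugation and $H$ is transitive, every
point is moved by the same proportion $\rho$ of the elements of $S$.
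An element of $S$ moves $\rho n$ points on average, so
$\rho\leq 1/30$. The inequality of arithmetic and geometric means
gives
\[
\frac{1}{|S|}\sum_{h\in S}w(h)
\geq\Big(\prod_{h\in S}w(h)\Big)^{1/|S|}
=\prod_{i=1}^n d_i^{-2\rho}\geq |H|^{-1/15}.
\]
Comparing the two estimates, we get
$|S|\leq |H|^{1/3+1/15}=|H|^{2/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We split the sum in Lemma~\ref{lem:pairs} in two. By
Lemma~\ref{lem:support}, the pairs in $S\times S$ contribute at most
$|H|^{4/5}k^n$. There are at most $|H|\,k(H)$ other commuting pairs.
For each of them, more than $n/30$ points lie in
$\langle x,y\rangle$-orbits of size at least $2$, and so
$\sigma(x,y)\leq n-n/60$. Thus
\[
|H|\,k(G)\leq |H|^{4/5}k^n+|H|\,k(H)\,k^{n-n/60}.\qedhere
\]
\end{proof}

\section{Semiprimitive groups}
\label{sec:semi}

It remains to bound $k(H)$. We use the following classification-free
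theorem. Logarithms are natural unless a base is shown.

\begin{thm}[Babai \cite{B1,B2}]
\label{thm:babai}
A primitive permutation group $P$ of degree $n$ that does not contain
$\AAA_n$ satisfies $\log|P|=O(\sqrt n\log^2n)$, with an absolute
implied constant.
\end{thm}

Morgan, Praeger and Rosa \cite{MPR} extended this bound to
semiprimitive groups. We need only the much easier statement about
conjugacy classes.

\begin{lem}
\label{lem:classes}
There is an absolute constant $C$ such that
$k(H)\leq\exp(C\sqrt n\log^2n)$ for every semiprimitive group $H$ of
degree $n\geq 2$.
\end{lem}

\begin{proof}
Choose an $H$-invariant partition into $r\geq2$ blocks, possibly
singletons, with $r$ minimal. Let $K$ be the kernel of the action on
the blocks. Then $P=H/K$ is primitive of degree $r\leq n$. The normal
subgroup $K$ is intransitive, hence semiregular, so $|K|\leq n$. Each
commuting pair in $H$ is one of the $|K|^2$ lifts of a commuting pair
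in $P$, and therefore $k(H)\leq |K|\,k(P)\leq n\,k(P)$.

If $P$ does not contain $\AAA_r$, use $k(P)\leq|P|$ and
Theorem~\ref{thm:babai}. Otherwise, comparing the commuting pairs in
$P$ and in $\SSS_r$ gives $k(P)\leq 2k(\SSS_r)$. Finally
$k(\SSS_r)\leq (r+1)^{2\sqrt r}$, as a Young diagram with $r$ boxes
is determined by the lengths of its first $\lfloor\sqrt r\rfloor$
rows and first $\lfloor\sqrt r\rfloor$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. For $n\geq 2$ we have
$|H|^{-1/5}\leq 2^{-1/5}<7/8$, so Theorem~\ref{thm:bound} gives
$k(X\wr H)\leq k^n$ whenever
\begin{equation}
\label{eq:criterion}
k\geq\big(8\,k(H)\big)^{60/n}.
\end{equation}
By Lemma~\ref{lem:classes}, the right-hand side is at most
\[
a_n=\big(8\exp(C\sqrt n\log^2n)\big)^{60/n},
\]
which tends to $1$. Take $k_0=\sup_n a_n$, and take $n_0$ such that
$a_n\leq 2$ for all $n\geq n_0$. Since $k\geq 2$, condition
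\eqref{eq:criterion} holds if $n\geq n_0$ or $k\geq k_0$.
\end{proof}

\begin{rem}
\label{rem:transitive}
Every $H\leq\SSS_n$ satisfies $k(H)\leq 5^{n-1}$, by a theorem of
Kov\'acs and Robinson \cite[Theorem 1.2]{KR}. So $8\,k(H)\leq 8^n$,
and \eqref{eq:criterion} shows that $k(X\wr H)\leq k^n$ for
\emph{every} transitive group $H$ once $k\geq 8^{60}$. The question
of Garzoni and Gill thus has a positive answer for all but finitely
many values of $k$.
\end{rem}

\appendix

\section{Bounding the order of a primitive group}

The ideas in this appendix are classical. The use of random
separating sets and Case I follow Babai \cite{B1}. Case II combines
Bochert's bound on the minimal degree (see \cite[Section 5.4]{DM}),
an argument of Babai and Seress \cite{BS}, and the method of random
translates of Babai \cite{B2} and Pyber \cite{P}.

\begin{proof}[Proof of Theorem~\ref{thm:babai}]
Let $P$ act on $\Omega$. We may assume that $n=|\Omega|$ is large.
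Say that $A\subseteq\Omega$ \emph{separates} two points if they lie
in different orbits of the pointwise stabilizer $P_{(A)}$. Suppose
that some random set of size at most $t$ separates each pair of
distinct points with probability at least $\theta$. The union of
$\lceil 2\theta^{-1}\log n\rceil$ independent copies fails to
separate a given pair with probability at most $n^{-2}$. So some such
union separates all pairs, and its pointwise stabilizer is trivial.
This gives $\log|P|=O(t\theta^{-1}\log^2n)$, and it suffices to
achieve $t/\theta=O(\sqrt n)$.

\medskip
\emph{Case I: $P$ is not $2$-transitive.} Let $d(u,v)$ be the number
of single points that separate $u$ and $v$. This is a $P$-invariant
metric on $\Omega$. Fix $u\neq v$ and put $\delta=d(u,v)$. We show
that $8\delta^2\geq n-1$, so that one uniformly random point will do.

The graph $\Gamma$ with edges $\{u,v\}^g$, $g\in P$, is connected by
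primitivity, and it is regular of valency $m\leq 2|v^{P_u}|$. Each
point $z\neq u$ separates $u$ from a neighbour of $u$ that is closer
to $z$ in $\Gamma$. Hence
\begin{equation}
\label{eq:valency}
n-1\leq m\delta\leq 2\,|v^{P_u}|\,d(u,v).
\end{equation}
If two vertices are at distance $3$ in $\Gamma$, then every neighbour
of the first separates them. So $m\leq 3\delta$ and
$3\delta^2\geq n-1$.

Otherwise $d\leq 2\delta$ everywhere. Applying \eqref{eq:valency} to
arbitrary pairs, we see that for every $z$ each orbit of $P_z$ on
$\Omega\setminus\{z\}$ has size at least $(n-1)/(4\delta)$. There are
at least two such orbits, so $z$ separates any given point from at
least $(n-1)/(4\delta)$ others. The average of $d$ on $\Omega^2$ is
therefore at least $(n-1)/(4\delta)$. It is at most $2\delta$, whence
$8\delta^2\geq n-1$.

\medskip
\emph{Case II: $P$ is $2$-transitive.} Let $1\neq x\in P$ have
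support $D$ of the least possible size $\mu$. By Jordan's theorem
\cite[Theorem 3.3A]{DM}, a primitive group containing a transposition
or a $3$-cycle contains $\AAA_n$, so $\mu\geq4$. Fix $u\in D$, choose
$g\in P$ uniformly at random, and put $J=D\cap D^g$. With probability
$\mu(n-\mu)/(n(n-1))$ we have $u\in D^g$ and $u^x\notin D^g$. In that
event $x$ does not preserve the support of $y=x^g$, so $[x,y]\neq1$.
This commutator is supported on $J\cup J^x\cup J^y$, so
$|J|\geq\mu/3>1$ and $|J|(|J|-1)\geq\mu^2/18$. As the mean of
$|J|(|J|-1)$ is $\mu^2(\mu-1)^2/(n(n-1))$, we obtain
$n-\mu\leq 18\mu$, that is, $\mu\geq n/19$.

If a prime $q$ divides the order $N$ of $h\in P$, then $h^{N/q}$
moves at least $n/19$ points, all in $h$-cycles of length divisible
by $q$. A cycle length has at most $\log_2n$ prime divisors, so $N$
has at most $19\log_2n$ distinct prime divisors. Let $t$ be the sum
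of the first $\lfloor19\log_2n\rfloor+1$ primes, so that
$t=O(\log^3n)$, and let $\pi\in\SSS_t$ have these primes as its cycle
lengths. No element of $P$ induces $\pi$ on a $t$-tuple of distinct
points. Permuting coordinates by $\pi$ therefore sends each $P$-orbit
of such tuples to a different orbit of the same size. Hence
$|P:P_{(A)}|\leq n^t/2$ whenever $|A|=t$.

It follows that for some $A$ with $|A|<t$, all orbits of $P_{(A)}$
have size less than $(1-\frac1{2t})n$. Otherwise we could choose $t$
points in turn, each from an orbit of at least this size under the
stabilizer of the previous ones, and reach a pointwise stabilizer of
index at least $(1-\frac1{2t})^tn^t>n^t/2$. By $2$-transitivity, a
random translate $A^g$ separates any two given points with
probability at least $\theta=1/(2t)$. Then
$t/\theta=O(\log^6n)=O(\sqrt n)$, as required.
\end{proof}

\end{document}
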